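\documentclass[notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\w}[1]{\mathtt{#1}}

\begin{document}
\title{Extremal words in power-free subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an ordered alphabet $A$ and an exponent $\alpha\ge2$. We call the lexicographically least infinite $\alpha$-power-free word with a given finite prefix an \emph{extremal word}. It is an old question whether such words, and especially the least ternary squarefree word, are morphic. We prove that if $|A|\ge3$ or $\alpha>7/3$, then no suffix of an extremal word is a recurrent morphic word. In particular, no suffix is primitive morphic. We also show that in these cases the least $\alpha$-power-free word is not uniformly recurrent, and that its factor complexity is at least quadratic if it is recurrent. The bound $7/3$ is sharp. We do not exclude that an extremal word is morphic and has no recurrent suffix.
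\end{abstract}
\textbf{keywords:} lexicographic order, extremal word, squarefree word, cubefree word, morphic word, recurrent word

\section{Introduction}

When does the lexicographically least word of a subshift have a finite description? Currie, Rampersad, Saari and Zamboni~\cite{CRSZ} studied this for the shift orbit closure of a morphic word. They proved, among other things, that the extremal words of a primitive morphic word are again primitive morphic.

The same question had been raised earlier for power-free words. Allouche, Currie and Shallit~\cite{ACS} showed that the least infinite binary overlap-free word with any given prefix shares a suffix with the complement $\overline{\bfm}$ of the Thue--Morse word. For the empty prefix it is $\w{001001}\,\overline{\bfm}$, and this is also the least $7/3$-power-free word~\cite{RSS}. Over the infinite alphabet $\mathbb N$ no backtracking is needed, and the least squarefree word is the ruler sequence~\cite{GS}; other prefixes are treated in~\cite{Berera}. On the binary alphabet, $7/3$ is where the number of power-free words changes from polynomial to exponential~\cite{KS}. In the two classical exponential cases, ternary squarefree words and binary cubefree words, no description of the least word is known; see~\cite[Section~1.10]{AS}.

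We show that the behaviour found in~\cite{CRSZ} and~\cite{ACS} never occurs on the exponential side. Let $\alpha\ge2$, and suppose that the alphabet has at least three letters or that $\alpha>7/3$. Theorem~\ref{main1} says that the least $\alpha$-power-free word is not uniformly recurrent, and has at least quadratic complexity if it is recurrent. Theorem~\ref{main2} says that, whatever prefix is prescribed, no suffix of the least word is a recurrent morphic word or a recurrent word of linear complexity. This rules out every description of the form ``a finite word followed by a primitive morphic word''. For two letters we obtain an exact threshold at $7/3$, and above it no suffix is pure morphic (Theorem~\ref{binary}). These results fall short of proving that the words are not morphic, since a morphic word need not have a recurrent suffix. Theorem~\ref{twosided} shows that the corresponding statement for two-sided words is false.

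The proof has two parts. First we show that an extremal word which is uniformly recurrent, or has low complexity, is produced with a bounded amount of backtracking. For this we continue a power-free word by a word that starts with a marker occurring only once. Markers of this kind were used for the transition property by Petrova and Shur~\cite{PS} and by Rukavicka~\cite{Ruk}. Then we show that bounded backtracking is incompatible with recurrence, by examining the first return of a long prefix.

\section{Preliminaries}

Our terminology is that of~\cite{AS,CRSZ}. Let $A$ be a finite, totally ordered alphabet. For a word $\bfx=x_1x_2\cdots$ we write $\bfx(i,j]=x_{i+1}\cdots x_j$ and $\bfx(i,\infty)=x_{i+1}x_{i+2}\cdots$, and we say that these factors occur \emph{at}~$i$. The set of factors of $\bfx$ is $F(\bfx)$, and $p_{\bfx}(n)$ is the number of factors of length~$n$. A word is \emph{recurrent} if each of its factors occurs infinitely often, and \emph{uniformly recurrent} if each occurs with bounded gaps. A factor $u$ is \emph{left special} if $cu\in F(\bfx)$ for two different letters~$c$. A suffix of $\bfx$ is \emph{left special} if all its prefixes are.

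A word $f^{\omega}(a)$, where $f$ is a morphism, is \emph{pure morphic}, and its image under a coding is \emph{morphic}. Adding or removing a finite prefix keeps a word morphic. A morphic image of $f^\omega(a)$ with $f$ primitive is \emph{primitive morphic}; such a word is uniformly recurrent and has linear complexity.

Throughout, $\alpha$ is a real number $r\ge2$ or a symbol $r^+$ with $r\geq 2$. As usual, $r^+$ lies immediately above $r$, so that ``$\ge r^+$'' means ``$>r$''. An \emph{$\alpha$-power of period $p$} is a word $W$ that has period $p$ and satisfies $|W|/p\ge\alpha$. A word is \emph{$\alpha$-free} if no factor is an $\alpha$-power. Thus $2$-free means squarefree and $2^+$-free means overlap-free. We call the pair $(A,\alpha)$ \emph{large} if $|A|\ge3$, or if $|A|=2$ and $\alpha>7/3$.

An $\alpha$-power is \emph{minimal} if its proper factors are $\alpha$-free. If its period is $p$, then its length is the least $\ell$ with $\ell/p\ge\alpha$, and $\ell\ge2p$. The \emph{first} $\alpha$-power in a word is the one that ends leftmost and, subject to this, is shortest. It is minimal. If it has period $p$ and is preceded by a letter, then this letter differs from its $p$th letter, since otherwise an $\alpha$-power would end one position earlier.

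If a finite word $w$ is a prefix of some infinite $\alpha$-free word, then there is a least such infinite word. Words obtained in this way are called \emph{extremal}. For $w$ empty we get \emph{the least $\alpha$-free word}.

The next definition expresses bounded backtracking. An infinite $\alpha$-free word $\bfx$ is \emph{$K$-greedy} if, for every $n\ge K$ and every word $v$ of length $K$,
\[
v_1<x_{n+1}\ \text{ and }\ \bfx(n-K,n]\,v\in F(\bfx)
\quad\Longrightarrow\quad
\bfx(0,n]\,v\ \text{ is not $\alpha$-free}.
\]

\begin{example}
Some backtracking is unavoidable. The word $\w{0102010}$ is squarefree, but appending any of $\w0,\w1,\w2$ creates a square. So the least ternary squarefree word does not always choose the least letter that avoids an immediate square.
\end{example}

We use two words of Thue. The Thue--Morse word $\bfm=\w{01101001}\cdots$ is overlap-free and does not contain $\w{00100}$. The fixed point $\bfh$ of the primitive morphism $\varphi\colon\w0\mapsto\w{012}$, $\w1\mapsto\w{02}$, $\w2\mapsto\w1$ is squarefree and does not contain $\w{010}$.

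Ehrenfeucht and Rozenberg~\cite{ER} proved that a pure morphic word avoiding $k$th powers has complexity $O(n\log n)$. A coding sends $k$th powers to $k$th powers and does not increase complexity, so we have the following.

\begin{lemma}\label{nlogn}
An $\alpha$-free morphic word has complexity $O(n\log n)$.
\end{lemma}

The next lemma is due to Shur~\cite{Shur} for squares, and appears in~\cite{MS} for integer exponents.

\begin{lemma}\label{ring}
Let $W$ be a minimal $\alpha$-power of period $p$, and let $z=W(0,p]$. Then every factor of $z^\omega$ of length $|W|$ is a minimal $\alpha$-power.
\end{lemma}
\begin{proof}
Put $\ell=|W|$. Suppose that $z^\omega$ contains a minimal $\alpha$-power $V$ of period $q$ with $|V|<\ell$. Then $q<p$. Every factor of $z^\omega$ of length at most $\ell-p+1$ occurs in $W$, so $|V|>\ell-p+1$. If $p\ge2q$, then the minimality of $V$ gives $|V|-1<\ell q/p\le\ell/2\le\ell-p$, a contradiction.

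Hence $r=p-q$ satisfies $0<r<q$. The word $V$ has periods $p$ and $q$, so for $r<i\le|V|-q$ we have $V_i=V_{i+q}=V_{i-r}=V_{i+q-r}$. Therefore $V(r,|V|-r]$ has period $q-r$. Since $|V|\ge2q$, we have $(|V|-2r)/(q-r)\ge|V|/q$. This proper factor of $V$ is thus an $\alpha$-power, a contradiction.
\end{proof}

Given $K$, we say that a word $W$ \emph{almost occurs} in $\bfx$ at $i$ if the word obtained by deleting its last $K$ letters occurs at~$i$.

\begin{lemma}\label{finite}
For fixed $\bfx$, $K$ and $i$, only finitely many minimal $\alpha$-powers almost occur in $\bfx$ at~$i$.
\end{lemma}
\begin{proof}
Otherwise, by the pigeonhole principle, there are two of them, $W$ and $W'$, with periods $p\ge K$ and $p'\ge|W|+K$, such that $z=W(0,p]$ and $z'=W'(0,p']$ have the same suffix $c$ of length~$K$. Both $W(0,|W|-K]$ and $z'$ occur at $i$, so the former is a prefix of the latter. As $W'$ begins with $z'z'$, it contains $c\,W(0,|W|-K]$. This word is a factor of $z^\omega$ of length $|W|$, hence an $\alpha$-power, contrary to the minimality of~$W'$.
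\end{proof}

\section{First main result}

We begin by constructing a ternary word. The word $\bfh$ contains $\w{21}$, and $\varphi^3(\w{21})=\w{012101202102}$ is always followed by~$\w0$. So $\bfh$ has a suffix beginning with $\w{21012021020}$. Prepending $\w{010}$ to this suffix gives a word
\begin{equation}\label{target}
\bft=\w{01021012021020}\cdots
\end{equation}
in which $\w{010}$ occurs only once. Put $g=\bft(2,12]=\w{0210120210}$.

\begin{lemma}\label{forcing}
Let $c,c'\in\{\w0,\w1,\w2\}$. If $c\,\w{10210}$ is squarefree, then $c=\w0$. If $cc'g$ is squarefree, then $cc'=\w{01}$. The word $\bft$ in~\eqref{target} is squarefree.
\end{lemma}
\begin{proof}
The first claim holds because $\w{210210}$ is a square. The word $\w{02}g$ begins with $\w{0202}$, and $\w{12}g=(\w{120210})^2$. So $c'=\w1$, and then $c=\w0$ by the first claim. Since $\bfh$ is recurrent and avoids $\w{010}$, it follows that $g\notin F(\bfh)$. Hence $g$ occurs only once in $\bft$.

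A square in $\bft$ must occur at $0$, $1$ or $2$. Its first half does not contain $g$, so its second half occurs at some $i\le11$. Periods $1$ and $2$ are excluded by inspection. For a longer period, the first three letters of the square must recur at~$i$. The word $\w{010}$ does not recur. The word $\w{102}$ recurs only at $i=10$, where we read $\w{1020}$ instead of $\w{1021}$. The word $\w{021}$ recurs only at $i=8$, where we read $\w{02102}$ instead of $\w{02101}$.
\end{proof}

The following lemma says that one can always leave a uniformly recurrent word, unless the same exit has been taken before in the same context.

\begin{lemma}\label{splice}
Let $(A,\alpha)$ be large and let $\bfy$ be a uniformly recurrent $\alpha$-free word. There exist an infinite word $\bft$ and a prefix $ua$ of $\bft$, where $a\in A$, $u\in F(\bfy)$ and $ua\notin F(\bfy)$, with the following property. For every $N$ there is an $M\ge N+|u|$ such that, if $Pu$ is $\alpha$-free and ends with a factor of $\bfy$ of length $M$, then
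\[
P\bft\ \text{ is $\alpha$-free}\qquad\text{or}\qquad zua\ \text{ is a factor of }Pu,
\]
where $z$ is the suffix of $P$ of length $N$.
\end{lemma}
\begin{proof}
The order on $A$ plays no role here, so we may rename letters. We first choose an $\alpha$-free word $\bft$ with a prefix $\mu$, the \emph{marker}, that occurs in $\bft$ only once.

\emph{Case A: $|A|\ge4$, or $|A|=3$ and $\alpha\ne2$.} Let $\mu$ be a letter of $\bfy$. Let $\bft$ be $\mu$ followed by an $\alpha$-free word on the other letters, namely a copy of $\bfh$ or $\bfm$.

\emph{Case B: $|A|=3$ and $\alpha=2$.} Since $\bfy$ does not have period $3$, we may assume that it contains $\mu=\w{010}$. Let $\bft$ be the word~\eqref{target}.

\emph{Case C: $|A|=2$.} Consider
\[
\bft'=\w0\,\bfm(2,\infty)=\w{0101001100}\cdots,\qquad
\bft''=\w{00}\,\bfm(22,\infty)=\w{0010011010}\cdots,
\]
with markers $\w{01010}$ and $\w{00100}$. If $\alpha>8/3$, take $\bft=\bft''$.

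Otherwise $\bfy$ is cubefree, so its maximal blocks of equal letters have length $1$ or $2$. A sequence of block lengths that avoids $111$, $212$ and $221$ ends in $2^\omega$ or $(211)^\omega$. As $\bfy$ is not ultimately periodic, one of these three patterns occurs infinitely often. After exchanging the letters if necessary, one of the following holds.
\begin{enumerate}[(C1)]
\item $\w{01010}\in F(\bfy)$. Take $\bft=\bft'$.
\item $\w{00100}\in F(\bfy)$, and hence $\w{001001}\in F(\bfy)$. Take $\bft=\bft''$.
\item $\w{110010}\in F(\bfy)$ and $\w{00100}\notin F(\bfy)$. Take $\bft=\bft''$.
\end{enumerate}
We check that $\bft$ is $\alpha$-free. An $\alpha$-power of period $p$ at $0$ repeats a prefix of length greater than $4p/3$. The marker has length $5$, so $p\le2$. An $\alpha$-power at $1$ in $\bft''$ has length at most $2p+1$ because $\bfm$ is overlap-free, so again $p\le2$. Inspection excludes these periods; in (C1) the word $\w{01010}$ is $\alpha$-free because it is a factor of~$\bfy$.

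In all cases $\bft$ is not recurrent, so some prefix of it lies outside $F(\bfy)$. Let $ua$ be the shortest such prefix. In (C3) we have $u=\w{0010}$, and we prove the property only for words $P$ ending in $\w{11}$. This suffices, since we may then replace $\bft$ and $u$ by $\w{11}\bft$ and $\w{11}u$.

Let $M$ be large, and suppose that $Pu$ is as in the statement and $P\bft$ is not $\alpha$-free. Let $W$ be the first $\alpha$-power in $P\bft$, with period $p$ and length~$\ell$. It consists of the last $d\ge1$ letters of $P$ followed by $\bft(0,e]$, where $e>|u|$. It is enough to prove $d\ge p+N$, for then $zua$ also occurs $p$ positions earlier, inside $Pu$.

\emph{Step 1: $d\ge p$.} Suppose that $d<p$, and put $b=e-p$. Then $b\ge\ell-2p+1\ge1$ and $\bft(p,e]=\bft(0,b]$. Hence $b<|\mu|$, which already settles Case~A.

In Case B we have $W=vv$ with $v=\bft(b,e]$ and $b\in\{1,2\}$. The word $v$ avoids $\w{010}$, which occurs in $\bfy$ with bounded gaps. So $d$ is bounded independently of $M$, and $W$ is preceded by at least two letters. These letters and the first $v$ lie in the squarefree word $Pu$. If $b=1$, then $t_e=\w0$ and $e>3$, so $v$ begins with $\w{10210}$. If $b=2$, then $\bft(0,e]$ ends in $\w{01}$, so $e=7$ or $e>12$. For $e=7$ the word $W=(\w{02101})^2$ contains $\w{1010}$ and is not minimal. For $e>12$ the word $v$ begins with~$g$. Thus, for both values of $b$, Lemma~\ref{forcing} shows that $W$ is preceded by $t_b$. This is the $p$th letter of $W$, a contradiction.

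In Case C we have $p/3+1<b\le4$, so $b\ge2$ and $p\le8$. In $\bft'$ the prefix $\w{01}$ recurs at $p\le8$ only for $p=2$ and $p=5$. The first gives $e\le5\le|u|$, and the second gives $b=2<p/3+1$. Both are impossible. In $\bft''$ the prefix $\w{00}$ recurs at $p\le8$ only for $p=3$. This forces $b=3$, $\ell=8$ and $W=\w{01}\cdot\w{001001}$. Then $\alpha\le8/3$, $|u|<6$, and $P$ ends in $\w{01}$. This contradicts each of the three situations in which $\bft''$ was chosen.

\emph{Step 2: $d\ge p+N$.} Suppose that $p\le d<p+N$. Then $\bft(0,e]$, and with it $ua$, occurs $p$ positions before the end of~$P$. As $ua\notin F(\bfy)$, we get $p>M-|u|$. Moreover $e>\ell-p-N\geq p-N$.

In Cases A and B it follows that $\bft(0,p-N]$ is a factor of $P$ ending $N$ letters before its end. So $\bft(1,p-N]$ ends with a factor of $\bfy$ of length $M-|u|-N$, and for large $M$ this contains~$\mu$. In Case C the word $\bft(0,e]$ has period $p$, and $e-p>p/3-N\ge5$ for large~$M$. In every case $\mu$ occurs twice in $\bft$, a contradiction.
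\end{proof}

\begin{lemma}\label{greedy}
Let $(A,\alpha)$ be large, and let $\bfx$ be an extremal word that is not $K$-greedy for any~$K$. Then no suffix of $\bfx$ is uniformly recurrent, and there is a $c>0$ such that $p_{\bfx}(n)\ge cn^2$ for all $n$.
\end{lemma}
\begin{proof}
Let $\bfx$ be the least $\alpha$-free word with prefix~$w$. For each $K\ge\max(1,|w|)$ there are $n_K\ge K$ and a word $v^{(K)}$ of length $K$ such that
\[
v^{(K)}_1<x_{n_K+1},\qquad \bfx(n_K-K,n_K]\,v^{(K)}\in F(\bfx),
\]
and $Q_K=\bfx(0,n_K]\,v^{(K)}$ is $\alpha$-free. Every factor of $Q_K$ of length at most $K$ lies in $F(\bfx)$. By extremality, no infinite $\alpha$-free word begins with $Q_K(0,n_K+1]$.

Take a limit point of the words $v^{(K)}$, and a uniformly recurrent word $\bfy$ in its shift orbit closure. Each factor of $\bfy$ occurs in $v^{(K)}$ for infinitely many~$K$. Let $\bft$, $u$, $a$ be given by Lemma~\ref{splice}. We claim that
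\begin{equation}\label{exits}
zu\in F(\bfy)\quad\Longrightarrow\quad zua\in F(\bfx).
\end{equation}
Let $M$ correspond to $N=|z|$. Choose a factor of $\bfy$ of length $M+1$ ending in $zu$, and an occurrence of it in some $v^{(K)}$ with $K\ge|zua|$. Let $Pu$ be the prefix of $Q_K$ that ends with this occurrence. Then $|P|>n_K$, so $P\bft$ is not $\alpha$-free. By Lemma~\ref{splice}, $zua$ is a factor of $Q_K$, and~\eqref{exits} follows.

Suppose that a suffix of $\bfx$ is uniformly recurrent. Every factor of $\bfy$ occurs infinitely often in $\bfx$, so this suffix has the same factors as~$\bfy$. But by~\eqref{exits} it contains $ua$, a contradiction.

Let $\nu(i)$ be the number of factors of $\bfy$ of length $i$ that end in $u$. Choose $R$ such that every factor of $\bfy$ of length $R$ contains~$u$. Each factor of $\bfy$ of length $i$ occurs, at one of $R+1$ positions, in a factor of length $i+R$ ending in~$u$. Since $\bfy$ is aperiodic, this gives $(R+1)\nu(i+R)\ge p_{\bfy}(i)>i$.

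By~\eqref{exits}, each $zu\in F(\bfy)$ of length less than $n$ yields a factor of $\bfx$ of length $n$ beginning with $zua$. This factor determines $zu$, because its first occurrence of $ua$ is the displayed one. Hence $p_{\bfx}(n)\ge\sum_{i<n}\nu(i)$, which grows at least quadratically.
\end{proof}

\begin{lemma}\label{norec}
Let $\bfx$ be a $K$-greedy $\alpha$-free word and let $\bfy=\bfx(s,\infty)$. Then $\bfy$ is not recurrent if any one of the following holds:
\begin{enumerate}[(a)]
\item no suffix of $\bfy$ is smaller than $\bfy$;
\item $\alpha\notin\{2,2^+\}$;
\item $\bfx$ has only finitely many left special suffixes.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\bfy$ is recurrent. Then so are its suffixes. In case~(c) we may therefore increase $s$ and assume that no suffix of $\bfy$ is a left special suffix of~$\bfx$. By Lemma~\ref{finite}, there is a $B\ge K$ such that
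\begin{equation}\label{star}
\text{no minimal $\alpha$-power of length $\ge B$ almost occurs in $\bfx$ at any $i\le s$.}
\end{equation}

\emph{Claim. Let $j\ge B$ and $|v|=K$. If $\bfy(0,j]\,v$ is $\alpha$-free and $\bfy(j-K,j]\,v\in F(\bfx)$, then $v_1\ge y_{j+1}$.}

Indeed, otherwise $\bfx(0,s+j]\,v$ contains an $\alpha$-power, as $\bfx$ is $K$-greedy. The first one ends inside $v$ and begins inside $\bfx(0,s]$. This contradicts~\eqref{star} and proves the Claim.

Let $n\ge\max(B,6K)$ be large, and let $q>s$ be least such that $\bfy(0,n]$ occurs in $\bfx$ at~$q$. Let $L\ge n$ be the length of the longest common prefix of $\bfy$ and $\bfx(q,\infty)$. It is finite because $\bfx$ is aperiodic. The Claim gives $x_{q+L+1}>y_{L+1}$. Since $\bfx$ is $K$-greedy, the word $\bfx(0,q]\,\bfy(0,L+K]$ contains an $\alpha$-power.

Let $W$ be the first one, with period $p$ and length $\ell$. It consists of the last $d\ge1$ letters of $\bfx(0,q]$ followed by $\bfy(0,e]$, where $L<e\le L+K$. Thus $W$ almost occurs in $\bfx$ at $q-d$, and $q-d>s$ by~\eqref{star}. If $p\le d$, then $\bfy(0,n]$ occurs in $\bfx$ at $q-p>s$, contrary to the choice of~$q$. Hence $d<p$, and so
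\begin{equation}\label{border}
e-p\ge\ell-2p+1\ge1 .
\end{equation}

Let $W'$ be the word of length $\ell$ and period $p$ that begins with $\bfy(0,p]$. By Lemma~\ref{ring} it is a minimal $\alpha$-power. Let $j\ge e$ be the length of the longest common prefix of $\bfy$ and $W'$. By~\eqref{star} we have $j<\ell-K$. Put $v=W'(j,j+K]$. Then $\bfy(0,j]\,v$ is a proper prefix of $W'$, so it is $\alpha$-free. Since $\ell-p\ge\ell/2\ge3K$, every factor of $W'$ of length $2K$ occurs in $W(0,\ell-K]$, and hence in~$\bfx$. So the Claim applies. As $v_1\neq y_{j+1}$, it gives
\[
y_{j+1}<v_1=y_{j-p+1},\qquad\text{while}\qquad\bfy(p,j]=\bfy(0,j-p].
\]
Thus $\bfy(p,\infty)<\bfy$, which settles case~(a).

Apply the Claim again, with $j-p$ in place of $j$ and $\bfy(j,j+K]$ in place of~$v$. It shows that $j-p<B$, and so $e-p<B$. In case (b) this contradicts~\eqref{border} for large $n$, because $\ell>n$ and $\ell-2p$ tends to infinity with~$\ell$.

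In case (c), put $h=p-d$. Then $1\le h\le e-p<B$. We have $W(0,\ell-p]=W(p,\ell]=\bfy(h,e]$, and the $p$th letter of $W$ is~$y_h$. The letter preceding $W$ therefore differs from $y_h$, so $\bfy(h,n]$ is a left special factor of~$\bfx$. For large $n$ this is false for every $h<B$, by our choice of~$s$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{main1}
Let $(A,\alpha)$ be large. Let $\bfy$ be the least $\alpha$-free word or, if $\alpha\notin\{2,2^+\}$, any suffix of any extremal word. Then $\bfy$ is not uniformly recurrent. If $\bfy$ is recurrent, then there is a $c>0$ such that $p_{\bfy}(n)\ge cn^2$ for all~$n$.
\end{theorem}
\begin{proof}
Suppose that $\bfy$ is recurrent, and let $\bfx$ be the extremal word of which it is a suffix. If $\bfy$ is the least $\alpha$-free word, then condition (a) of Lemma~\ref{norec} holds; otherwise (b) holds. Hence $\bfx$ is not $K$-greedy for any~$K$. Both assertions follow from Lemma~\ref{greedy}, since $p_{\bfx}-p_{\bfy}$ is bounded.
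\end{proof}

\section{Extremal binary words}

On two letters, infinite $\alpha$-free words exist exactly when $\alpha\ge2^+$, and we obtain a sharp threshold.

\begin{theorem}\label{binary}
Let $A=\{\w0,\w1\}$ and $\alpha\ge2^+$. The least $\alpha$-free word has a uniformly recurrent suffix if and only if $\alpha\le7/3$. If $\alpha>7/3$, then no suffix of an extremal word is pure morphic.
\end{theorem}
\begin{proof}
The least overlap-free word and the least $7/3$-free word are both equal to $\w{001001}\,\overline{\bfm}$, by~\cite{ACS} and~\cite[Theorem~11]{RSS}. So this is the least $\alpha$-free word whenever $2^+\le\alpha\le7/3$, and its suffix $\overline{\bfm}$ is uniformly recurrent. For $\alpha>7/3$, Theorem~\ref{main1} excludes uniformly recurrent suffixes.

Now let $\bfy=f^\omega(a)$ be binary and $\alpha$-free. The letter $a$ occurs in $\bfy$ with bounded gaps. Since $\bfy=f^n(\bfy)$, so does each prefix $f^n(a)$. Hence $\bfy$ is uniformly recurrent, and the last assertion follows.
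\end{proof}

\section{Second main result}

For squares and overlaps, Theorem~\ref{main1} concerns only the least word itself. To treat all prefixes and all suffixes we verify condition (c) of Lemma~\ref{norec}. We use the following theorem of Espinoza and Maass~\cite{EM}, with left and right exchanged.

\begin{lemma}\label{EM}
Let $U$ be a finite set of nonempty words, the shortest of which has length~$m$. There is a set of at most $122\,|U|^7$ words of length $m$ with this property: if two bi-infinite concatenations of words of $U$ differ at position $0$ and agree at all positive positions, then their common factor at positions $1,\dots,m$ lies in the set.
\end{lemma}

\begin{lemma}\label{special}
Let $\bfx$ be an infinite $\alpha$-free word. If $\liminf p_{\bfx}(n)/n<\infty$, or if $\bfx$ is morphic, then $\bfx$ has only finitely many left special suffixes.
\end{lemma}
\begin{proof}
The suffixes of $\bfx$ are pairwise distinct. If $r$ of them are left special, then $\bfx$ has at least $r$ left special factors of each large length~$n$. At most one factor of length $n$ has no left extension, so $p_{\bfx}(n+1)-p_{\bfx}(n)\ge r-1$. This proves the first case.

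Now let $\bfx=\tau(\bfz)$, where $\tau$ is a coding and $\bfz=f^\omega(a)$. Call a letter $c$ \emph{growing} if $|f^n(c)|\to\infty$. By~\cite[Lemma~3]{CRSZ}, a word in the shift orbit closure of $\bfz$ that has no growing letters is ultimately periodic. There is no such word, as $\bfx$ is $\alpha$-free. By compactness, growing letters occur in $\bfz$ with bounded gaps. So $\bfz$ is a concatenation of words from a finite set $U$, each of which contains a growing letter. For every $n$, the word $\bfx$ is a concatenation of words from $U_n=\tau(f^n(U))$, and the least length $m_n$ of a word in $U_n$ tends to infinity.

Let $\bfy$ be a left special suffix of $\bfx$. There are letters $c\ne c'$ such that all prefixes of $c\bfy$ and $c'\bfy$ lie in $F(\bfx)$. By compactness, both words are suffixes of bi-infinite concatenations of words of~$U_n$. By Lemma~\ref{EM}, there are at most $122\,|U|^7$ possibilities for $\bfy(0,m_n]$. Letting $n\to\infty$, we get the same bound for the number of words~$\bfy$.
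\end{proof}

\begin{theorem}\label{main2}
Let $(A,\alpha)$ be large, and let $\bfy$ be a suffix of an extremal word. If $\bfy$ is recurrent, then $\bfy$ is not morphic and $p_{\bfy}(n)/n\to\infty$. In particular, $\bfy$ is never primitive morphic.
\end{theorem}
\begin{proof}
Suppose that $\bfy$ is morphic or that $\liminf p_{\bfy}(n)/n<\infty$. Then the same holds for the extremal word $\bfx$ of which $\bfy$ is a suffix. In either case $\liminf p_{\bfx}(n)/n^2=0$, using Lemma~\ref{nlogn} in the first. By Lemma~\ref{greedy}, $\bfx$ is $K$-greedy for some~$K$. By Lemma~\ref{special}, it has only finitely many left special suffixes. Lemma~\ref{norec}(c) now shows that $\bfy$ is not recurrent.
\end{proof}

\section{A two-sided greedy subshift}

The proof of Lemma~\ref{norec} depends on a first return, and so on the word having a beginning. This cannot be avoided. Let $f$ be the primitive morphism $\w0\mapsto\w{0001}$, $\w1\mapsto\w{01}$, and let $X$ be the set of bi-infinite words whose factors occur in $f^\omega(\w0)$. Cutting $\bfy\in X$ after each $\w1$ writes it as the image of a word of $X$, its \emph{preimage}.

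\begin{theorem}\label{twosided}
Every $\bfy\in X$ is $4$-free. For all but at most one position $n$ with $y_n=\w1$, the word $\cdots y_{n-2}y_{n-1}\w0$ ends with a fourth power.
\end{theorem}
\begin{proof}
Call a word \emph{bad} if it is a fourth power $v^4$, or is obtained from one by deleting a final letter~$\w1$. Suppose that a bad word occurs in a word of $X$, with $|v|$ minimal. Since $\w{0000}$ and $\w{11}$ do not occur, $v$ contains both letters. So $v$ is a conjugate of $f(v')$ for some shorter word~$v'$.

Extend the bad word to a maximal factor of period $|v|$. This factor has the form $\w{01}f(w)\w0$, where $w$ is a maximal factor of period $|v'|$ in the preimage, and we may assume that $w$ begins with $v'v'$. By minimality, $v'^4=wr$ with $r$ nonempty and $r\ne\w1$. Also $r\ne\w{11}$, since $\w{11}$ does not occur in $v'v'$. So $r=\w0$ or $|f(r)|\ge6$. The maximal factor has length $4|v|-|f(r)|+3$. This is at most $4|v|-3$ unless $r=\w0$. If $r=\w0$, the length is $4|v|-1$ and the letter that would continue the period is~$\w0$. In neither case does the factor contain a bad word of period $|v|$, a contradiction.

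Call an occurrence of $\w1$ \emph{forced} if changing it to $\w0$ completes a fourth power that is preceded by~$\w1$. The last letter of a block $f(\w0)$ is forced. Suppose that a letter $\w1$ of the preimage is forced by $(v\w0)^4$. Then the last letter of its image is forced by $(\w{01}f(v)\w{00})^4$. Thus an occurrence of $\w1$ that is not forced descends from a $\w1$ in every iterated preimage. There cannot be two of these, since each passage to the preimage at least halves the distance between them.
\end{proof}

\section{Conclusion}

Whenever $(A,\alpha)$ is large, no extremal $\alpha$-free word has a recurrent morphic suffix. This covers the least ternary squarefree word and the least binary cubefree word, and it contrasts with both the overlap-free case~\cite{ACS} and the primitive morphic subshifts of~\cite{CRSZ}.

One possibility is left. By Lemmas~\ref{nlogn} and~\ref{greedy} and Theorem~\ref{main2}, a morphic extremal word would be $K$-greedy for some $K$ and would have no recurrent suffix. We have not been able to exclude this. Theorem~\ref{twosided} shows that the greedy rule by itself is compatible with a primitive morphic limit set. To prove that the least ternary squarefree word is not morphic, it now suffices to show that one of its suffixes is recurrent.

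\end{document}
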